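\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\mc}{\mathcal}
\newcommand{\from}{\colon\thinspace}

\begin{document}

\title{Pseudo-Anosov Heegaard surfaces in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K30, 57K20, 57K32}
\keywords{pseudo-Anosov surface, Heegaard splitting, Goeritz group, algorithm}

\begin{abstract}
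We study which Heegaard splittings of closed orientable $3$--manifolds have a pseudo-Anosov element in their Goeritz group, a problem raised by Johnson--Rubinstein and by Manning--Neofytidis. A weakly reducible splitting has one exactly when no curve is common to all of its non-separating weak reducing pairs. For strongly irreducible splittings of toroidal manifolds we give a criterion in terms of a JSJ torus. For all splittings of hyperbolic manifolds, Haken or not, we give an algorithm. The only cases not covered are strongly irreducible splittings of Seifert manifolds and, in genus two, of graph manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Heegaard splitting} of a closed orientable $3$--manifold is a decomposition $M=V\cup_\Sigma W$ into two handlebodies. We always assume that its genus $g$ is at least two. The \emph{Goeritz group} $G(\Sigma)<\Mod(\Sigma)$ consists of the mapping classes which extend over both $V$ and $W$. A \emph{meridian} of a handlebody is an essential curve in its boundary which bounds a disk in it. A \emph{weak reducing pair} consists of a meridian of $V$ and a disjoint meridian of $W$. The splitting is \emph{weakly reducible} if it has such a pair, and \emph{strongly irreducible} otherwise.

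Manning and Neofytidis~\cite{MN} classified the incompressible surfaces in $M$ on which a homeomorphism of $M$ can act as a pseudo-Anosov map. They left the compressible case open, and singled out the question of when $G(\Sigma)$ contains a pseudo-Anosov element~\cite[Question 1]{MN}. When it does, we call $\Sigma$ \emph{pseudo-Anosov}. The same problem had been posed by Johnson and Rubinstein~\cite{JR}, who constructed pseudo-Anosov elements for stabilized splittings; see~\cite{HIKK} for an analogue for bridge spheres. Long~\cite{Long} found an irreducible pseudo-Anosov splitting. In the other direction, $G(\Sigma)$ is finite when the Hempel distance is large~\cite{Nam}, at least four~\cite{Jo1}, or, according to~\cite{Zou}, at least three.

We answer the question in three parts. Let $\mc P(\Sigma)$ be the set of weak reducing pairs $\{a,b\}$ in which $a$ and $b$ are non-separating and not isotopic.

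\begin{theorem}\label{thm:weak}
A weakly reducible Heegaard surface $\Sigma$ in a closed orientable $3$--manifold is pseudo-Anosov if and only if no curve belongs to every member of $\mc P(\Sigma)$.
\end{theorem}

\begin{corollary}\label{cor:weak}
A Heegaard surface is pseudo-Anosov if it is critical in the sense of Bachman~\cite{Bac}, or if it is reducible and $M$ has no $S^2\times S^1$ summand.
\end{corollary}

If $\Sigma$ is strongly irreducible, then $M$ is irreducible. Suppose that $M$ is toroidal and not Seifert fibered, and let $T$ be a torus of its JSJ decomposition. Consider the tori $T'$ isotopic to $T$ which meet $\Sigma$ transversely in curves essential in both surfaces. We call a curve $c\subset\Sigma$ \emph{odd} if, for some such $T'$, an odd number of components of $T'\cap\Sigma$ are isotopic in $\Sigma$ to $c$.

\begin{theorem}\label{thm:toroidal}
Let $\Sigma$ be strongly irreducible and let $T$ be a JSJ torus of $M$. Suppose that $g\ge3$, or that some JSJ piece of $M$ is hyperbolic. Then $\Sigma$ is pseudo-Anosov if and only if the odd curves fill $\Sigma$.
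\end{theorem}

In these two theorems, a pseudo-Anosov element exists only if there is one which is a product of explicit multitwists. For a strongly irreducible splitting of a hyperbolic manifold there is no comparable supply of twists. Our main result is that the question can nevertheless be decided.

\begin{theorem}\label{thm:algorithm}
There is an algorithm which, given a closed orientable hyperbolic $3$--manifold and any Heegaard surface $\Sigma$ in it, decides whether $\Sigma$ is pseudo-Anosov.
\end{theorem}

\begin{remark}
By geometrization, these theorems apply to every splitting except the strongly irreducible splittings of Seifert manifolds and the strongly irreducible genus two splittings of graph manifolds. We do not settle those cases. We also do not claim that the two criteria can be checked algorithmically when $M$ is not hyperbolic.
\end{remark}

The proof of Theorem~\ref{thm:algorithm} builds on the thick isotopy method of Colding, Gabai and Ketover~\cite{CGK}. They used it to classify the splittings of non-Haken hyperbolic manifolds, following work of Johnson~\cite{Jo2} on manifolds with boundary. Iguchi~\cite{Ig} used it to show that $G(\Sigma)$ is finitely generated when $M$ is hyperbolic and $\Sigma$ is strongly irreducible, and in that case we need an effective form of his theorem. The main new difficulty is the weakly reducible case, where one has to certify that a single curve lies in all of the infinitely many candidates for a member of $\mc P(\Sigma)$. We do this by bounding the complexity of critical surfaces, and by moving both thick levels of a weak reduction at once.

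\subsection*{Outline of the paper}
Section~\ref{sec:background} fixes terminology and recalls two known theorems. Theorems~\ref{thm:weak} and~\ref{thm:toroidal} are proved in Sections~\ref{sec:weak} and~\ref{sec:toroidal}. Section~\ref{sec:bounds} establishes computable bounds for surfaces in hyperbolic manifolds, and Section~\ref{sec:algorithm} turns them into the algorithm.

\section{Background}\label{sec:background}

Curves are simple, closed and essential unless we say otherwise, and are usually taken up to isotopy. A set of curves \emph{fills} if every curve has positive intersection number with one of them.

Let $S\subset M$ be a closed connected separating surface, with its sides named \emph{lower} and \emph{upper}. For a Heegaard surface, $V$ is the lower side. A \emph{lower meridian} is a curve in $S$ which bounds a disk in the lower side, and similarly for \emph{upper meridians}.

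\begin{definition}
The \emph{weak reduction graph} $\Omega(S)$ is the bipartite graph whose two vertex classes are the lower and the upper meridians. Two vertices in different classes are joined if they have disjoint representatives. The edges are the \emph{weak reducing pairs}. By a \emph{component} of $\Omega(S)$ we always mean one which contains an edge. The surface $S$ is \emph{strongly irreducible} if it has meridians on both sides and $\Omega(S)$ has no edge. It is \emph{critical} if $\Omega(S)$ has at least two components.
\end{definition}

Two compressing disks on the same side of $S$ are joined by a finite sequence of compressing disks in which consecutive terms are disjoint. The sequence is obtained by surgery along innermost circles and outermost arcs, so it can be kept in a neighborhood of the union of the two disks. We call it a \emph{surgery sequence}.

\begin{lemma}\label{lem:nonsep}
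If $\Sigma$ is a Heegaard surface, every component of $\Omega(\Sigma)$ contains a member of $\mc P(\Sigma)$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be an edge. If $a$ separates, replace it by a non-separating meridian of $V$ on a side of $a$ which misses $b$. Then do the same for $b$. If the resulting curves are isotopic, replace $a$ by a different non-separating meridian of $V$ disjoint from it. No step changes the component.
\end{proof}

\begin{theorem}[Ivanov~\cite{Iv}]\label{thm:ivanov}
A subgroup of $\Mod(\Sigma)$ is finite, preserves a non-empty multicurve, or contains a pseudo-Anosov element.
\end{theorem}

\begin{theorem}[Casson--Gordon {\cite[Lemma 1.1 and Theorem 2.1]{CG}}]\label{thm:CG}
Let $S$ split a compact orientable $3$--manifold $N$ into two compression bodies.
\begin{enumerate}
\item\label{itm:haken} A curve in $\partial N$ which bounds a disk in $N$ bounds one which meets $S$ in a single curve and misses a complete disk system of each compression body.
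\item\label{itm:incomp} If $S$ is strongly irreducible in $N$, then $\partial N$ is incompressible.
\end{enumerate}
\end{theorem}

We will often use that a nonzero power of a multitwist fixes a curve only if that curve is disjoint from all the twisting curves with nonzero exponent.

\section{Weakly reducible splittings}\label{sec:weak}

Let $\{a,b\}\in\mc P(\Sigma)$, where $a$ is a meridian of $V$ and $b$ is a meridian of $W$. Join them by an arc, and let $d$ be their band sum along it. In $V$, the curve $a$ bounds a disk and $b\cup d$ bounds an annulus. In $W$, the roles of $a$ and $b$ are exchanged. Twisting along these disks and annuli shows that the multitwist
\[ T_aT_bT_d^{-1} \]
lies in $G(\Sigma)$. This is the \emph{eyeglass twist} of~\cite{JR,FS,Zup}. Since $a$ and $b$ are distinct and non-separating, $d$ is essential and distinct from both.

\begin{lemma}\label{lem:periodic}
If $\{a,b\}\in\mc P(\Sigma)$, then a curve with finite $G(\Sigma)$--orbit is $a$ or $b$.
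\end{lemma}
\begin{proof}
Such a curve $c$ is fixed by a power of every eyeglass twist. So it is disjoint from $a$, from $b$, and from every band sum $d$. Suppose that $c$ is neither $a$ nor $b$. Then it is non-peripheral in a component $X$ of $\Sigma$ cut along $a\cup b$.

Either $X$ has four boundary components, or it has positive genus and its boundary consists of one copy of $a$ and one of $b$. In both cases $X$ contains a band sum $d$, and $d$ is non-peripheral in $X$. Choose a pseudo-Anosov map of $X$ which preserves each boundary component. The image of $d$ under a high power is again a band sum of $a$ and $b$, and it meets $c$ essentially. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:nonsep} the set $\mc P(\Sigma)$ is non-empty, so $G(\Sigma)$ is infinite. The curves common to all members of $\mc P(\Sigma)$ form an invariant set with at most two elements. If this set is non-empty, there is no pseudo-Anosov element. If it is empty, then no curve has finite orbit by Lemma~\ref{lem:periodic}, and Theorem~\ref{thm:ivanov} provides one.
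\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
If $\Sigma$ is critical, choose members of $\mc P(\Sigma)$ in two components of $\Omega(\Sigma)$. They share no curve: a curve which is both a lower and an upper meridian gives an edge joining its two vertices.

If $M$ has no $S^2\times S^1$ summand, then no non-separating curve is a meridian of both handlebodies. So a reducing curve divides $\Sigma$ into two parts, and the $i$th part contains distinct non-separating meridians $a_i$ of $V$ and $b_i$ of $W$. The pairs $\{a_1,b_2\}$ and $\{a_2,b_1\}$ share no curve.
\end{proof}

\section{Strongly irreducible splittings of toroidal manifolds}\label{sec:toroidal}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:toroidal}. The key step is the following.

\begin{proposition}\label{prop:noodd}
If there is no odd curve, then $\Sigma$ is not pseudo-Anosov.
\end{proposition}

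\begin{proof}[Proof of Theorem~\ref{thm:toroidal}, assuming Proposition~\ref{prop:noodd}]
Let $T'$ be a torus as in the definition of odd curves. The twist of $M$ along $T'$, in the direction of the curves $T'\cap\Sigma$, preserves $V$ and $W$. On $\Sigma$ it is the product of the Dehn twists about these curves, with exponents $\pm1$. Thus every odd curve has nonzero exponent in some multitwist in $G(\Sigma)$. If the odd curves fill, then $G(\Sigma)$ is infinite and no curve has finite orbit, so Theorem~\ref{thm:ivanov} applies.

Conversely, let $\varphi\in G(\Sigma)$ be pseudo-Anosov. A power of $\varphi$ preserves the isotopy class of $T$, and hence the set of odd curves. This set is non-empty by Proposition~\ref{prop:noodd}, so it fills.
\end{proof}

To prove the proposition we compare sweepouts with tori, in the manner of Rubinstein and Scharlemann~\cite{RS}. Assume from now on that there is no odd curve.

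\subsection{Deep curves}
Fix a product neighborhood $T\times[0,1]$, with level tori $T_s$ for $0<s<1$. Let $\Sigma'$ be isotopic to $\Sigma$. We label $\Sigma'$ \emph{lower} if some level transverse to it contains a lower meridian of $\Sigma'$, and \emph{upper} in the same way. These conditions are open. They exclude each other, because curves on transverse levels are equal or disjoint.

We call $\Sigma'$ \emph{generic} if the height function $s$ has finitely many critical points on it, and their Milnor numbers on any one level sum to at most $3$. Every member of a generic two-parameter family is generic~\cite{Cerf}.

Suppose that $\Sigma'$ is unlabelled and $T_s$ is transverse to it. Then each curve of $\Sigma'\cap T_s$ is essential in both surfaces or in neither. Indeed, $T_s$ is incompressible, and among the curves trivial in $T_s$ but not in $\Sigma'$, an innermost one would be a meridian. The trivial curves can be removed by an isotopy which leaves the others unchanged. So every isotopy class in $\Sigma'$ occurs an even number of times in $\Sigma'\cap T_s$.

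Given one or two transverse levels, cut $\Sigma'$ along the essential curves of intersection. A resulting piece is \emph{large} if it is not an annulus. Once we delete the disks bounded by trivial curves of intersection, a piece lies in one complementary region of the levels; we say that the piece lies in that region. For each isotopy class $c$ which occurs, choose an arc $\alpha_c$ which avoids those disks, has its ends in large pieces, crosses each curve of class $c$ once, and crosses no other curve.

For a single level $T_s$, we call $c$ \emph{deep} if the ends of a lift of $\alpha_c$ to the universal cover of $M$ lie in different components of the preimage of $M\setminus T_s$. This does not depend on the choice of $\alpha_c$. Let $\Delta(\Sigma',s)$ be the multicurve formed by the deep classes.

\begin{lemma}\label{lem:deep}
If $\Sigma'$ is generic and unlabelled, then $\Delta(\Sigma',s)$ is non-empty and independent of the transverse level $T_s$.
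\end{lemma}
\begin{proof}
If no class were deep, then $\pi_1(\Sigma')$ would fix a vertex of the Bass--Serre tree of $T_s$. This is impossible, since $\pi_1(\Sigma')$ surjects onto $\pi_1(M)$.

Let $T_s$ and $T_{s'}$ be transverse levels with $s<s'$, and put $R=T\times[s,s']$. By subdividing, we may assume that $[s,s']$ contains at most one critical value. Cut $\Sigma'$ along both levels. We claim that no large piece lies in $R$.

Each arc $\alpha_c$ crosses $\partial R$ an even number of times, and $\Sigma'$ is connected. So if one large piece lies in $R$, they all do. Each is then obtained from a component of $\Sigma'\cap R$ by adding disks. Genericity gives $\chi(\Sigma')\ge-3$, so $g=2$. Moreover, after an isotopy, $\Sigma'$ meets the exterior of $R$ in incompressible annuli. These can be isotoped off any hyperbolic JSJ piece, and the boundary tori of that piece would then lie in a handlebody. So $M$ has no hyperbolic piece. This contradicts our hypotheses and proves the claim.

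The ends of each $\alpha_c$ therefore lie outside $R$. In the universal cover they are separated by a lift of $T_s$ if and only if they are separated by a lift of $T_{s'}$. Hence the deep classes for the two levels agree.
\end{proof}

We can now write $\Delta(\Sigma')$. A transverse level stays transverse under small deformations, so $\Delta$ is locally constant on the generic unlabelled members of any family.

\subsection{Proof of Proposition~\ref{prop:noodd}}
Fix a generic sweepout $\mc S$ of $M$ by copies of $\Sigma$, running from a spine of $V$ to a spine of $W$. A spine meets every $T_s$, since $T_s$ does not lie in a handlebody. So the surfaces near the two ends of a sweepout are labelled lower and upper, respectively. The unlabelled members of $\mc S$ form a compact set, and $\Delta$ takes a finite set $\mc D$ of values on them. We regard these values as multicurves in $\Sigma$.

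Let $\psi$ be a diffeomorphism which preserves $V$ and $W$, and which is isotopic to a diffeomorphism $\psi'$ preserving each $T_s$. Join $\mc S$ to $\psi(\mc S)$ through sweepouts which contain $\Sigma$ as their middle surface; see~\cite[Section 1]{CGK}. Then use the isotopy from $\psi$ to $\psi'$ to continue to $\psi'(\mc S)$. Trimming the ends of the sweepouts gives a square of surfaces, labelled lower along the bottom and upper along the top. Perturb it, relative to the left and right sides, to be generic.

The two labelled sets are open and disjoint. So the unlabelled set contains a connected subset which meets both the left and the right side, and $\Delta$ is constant on this subset. Identify all the surfaces with $\Sigma$ through the family. The values of $\Delta$ on the left side then lie in $\mc D$, and those on the right side lie in $\psi(\mc D)$. Thus
\[ \psi(\mc D)\cap\mc D\ne\emptyset. \]
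For any $\varphi\in G(\Sigma)$, this applies to infinitely many powers of $\varphi$. Since $\mc D$ is finite, a nonzero power of $\varphi$ preserves a member of $\mc D$. So $\varphi$ is not pseudo-Anosov. \qed

\section{Computable bounds in hyperbolic manifolds}\label{sec:bounds}

For the rest of the paper we work under the following

\begin{assumption}
$M$ is a closed orientable hyperbolic $3$--manifold with a given geodesic triangulation $\mc T$, and $\delta>0$ is a given number less than $1/1000$ of the injectivity radius.
\end{assumption}

These data can be computed from any triangulation of $M$~\cite{Man}, and a given surface can be transferred to them by searching for a PL homeomorphism. We use projective coordinates on the simplices of $\mc T$, so that geodesic polyhedra are linear. A quantity is \emph{bounded} if it is at most a number which can be computed from the given data.

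\subsection{Systems and their skeleta}

\begin{definition}\label{def:system}
A \emph{system} is a PL surface $H\subset M$ of one of two kinds.
\begin{enumerate}
\item\label{itm:one} $H=S_1$ is connected, separating and compressible on both sides, and $\pi_1(S_1)\to\pi_1(M)$ is non-trivial. Here we put $N_1=M$.
\item\label{itm:two} $H=S_1\cup F\cup S_2$. The surface $F$ is incompressible, has no sphere components, and divides $M$ into connected manifolds $N_1$ and $N_2$. Each $S_i$ is a strongly irreducible Heegaard surface of $N_i$ which bounds a handlebody in $N_i$.
\end{enumerate}
We call the $S_i$ the \emph{active} components, and write $k\in\{1,2\}$ for their number.
\end{definition}

In both cases every meridian of $S_i$ bounds a compressing disk in $N_i$, and no component of $H$ is $\pi_1$--trivial in $M$. Let $G(H)$ be the group of mapping classes of $H$ which extend to orientation-preserving homeomorphisms of $M$ preserving each component of $H$ and its sides.

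A \emph{skeleton} is a graph $\Gamma\subset H$ whose complement is a union of open disks. The \emph{complexity relative to $\Gamma$} of a curve or graph is the least number of edges in a graph which contains $\Gamma$ and an isotopic copy of it. The complexity of a mapping class $s$ is that of $s(\Gamma)$. Up to isotopy there are finitely many such objects of given complexity, and they can be listed. If an object is bounded relative to $\Gamma'$, and $\Gamma'$ is bounded relative to $\Gamma$, then the object is bounded relative to $\Gamma$.

A skeleton $\Gamma$ has \emph{size} at most $n$ if the pair $(H,\Gamma)$ is isotopic in $M$ to a pair of subcomplexes of a linear subdivision of $\mc T$ with at most $n$ simplices. There are finitely many combinatorial types of such pairs. They can be listed, because realizability of a type is a first-order question over the reals. Pairs of the same type are isotopic, by the Alexander trick in each simplex of $\mc T$. So the skeleta of size at most $n$ fall into a bounded number of $G(H)$--orbits.

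An \emph{$n$--chain} is a sequence of skeleta of size at most $n$, each of complexity at most $n$ relative to the previous one. There is no restriction on its length.

\begin{lemma}\label{lem:pigeon}
If $\Gamma_0,\dots,\Gamma_m$ is an $n$--chain, then $\Gamma_m=s_1\cdots s_m(\Gamma')$, where the elements $s_i\in G(H)$ and the skeleton $\Gamma'$ have complexity relative to $\Gamma_0$ bounded in terms of $n$.
\end{lemma}
\begin{proof}
Let $\tau$ bound the number of orbits of skeleta of size at most $n$. A shortest $n$--chain from $\Gamma_0$ to a given orbit visits no orbit twice. So there are $\gamma_i\in G(H)$, with $\gamma_0=1$, such that $\gamma_i^{-1}(\Gamma_i)$ is at most $\tau$ steps from $\Gamma_0$. Put $s_i=\gamma_{i-1}^{-1}\gamma_i$ and $\Gamma'=\gamma_m^{-1}(\Gamma_m)$. Then $s_i(\Gamma_0)$ is at most $2\tau+1$ steps from $\Gamma_0$.
\end{proof}

We use Haken's algorithm in the following form~\cite[Chapter 4]{Mat}. Given a subcomplex of a triangulated surface $S\subset M$, one can decide whether its regular neighborhood contains a lower (or upper) meridian, and find one if it does.

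The rest of this section proves the next theorem. For Heegaard surfaces, parts~\eqref{itm:wr} and~\eqref{itm:iso} are close to results in~\cite{CGK,Ig}.

\begin{theorem}\label{thm:bounds}
Let $H$ be a given system, and let $\Lambda$ be the $1$--skeleton of its triangulation.
\begin{enumerate}
\item\label{itm:wr} If $H$ is connected and has a weak reducing pair, then it has one of bounded complexity relative to $\Lambda$.
\item\label{itm:iso} Suppose that the active components of $H$ are strongly irreducible. Let $H'$ be a second given system, with $1$--skeleton $\Lambda'$. Let $\varphi$ be a homeomorphism, isotopic to the identity, which carries $H$ to $H'$ and respects the names of the components and their sides. Then $\Lambda$ and $\varphi^{-1}(\Lambda')$ are joined by an $n$--chain, where $n$ is bounded independently of $\varphi$.
\item\label{itm:crit} Suppose that $H$ is connected and critical, and let $\kappa$ be a component of $\Omega(H)$. Then there are a skeleton $\Gamma$ of bounded size, and weak reducing pairs $e$ in $\kappa$ and $e'$ outside $\kappa$, both of bounded complexity relative to $\Gamma$.
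\end{enumerate}
\end{theorem}

\subsection{Small meridians}

Let $S$ be a smooth surface isotopic to an active component. All diameters are measured in $M$. We say that $S$ is \emph{thick} if the infimum of the diameters of its essential loops is greater than $\delta$. A meridian is \emph{small} if its diameter is less than $4\delta$. A weak reducing pair is \emph{local} if its curves are disjoint and have diameter less than $28\delta$. A local pair is \emph{separated} if its curves are more than $2\delta$ apart. Incompressible components of a system are automatically thick.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item\label{itm:notthick} If $S$ is not thick, then it has a small meridian.
\item\label{itm:separated} If $S$ has small meridians on both sides, then it has a separated pair.
\item\label{itm:class} All local pairs of $S$ lie in one component of $\Omega(S)$.
\end{enumerate}
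\end{lemma}
\begin{proof}
Let $B$ be a ball such that $\partial B$ is transverse to $S$ and $S\cap B$ contains an essential loop. We claim that $S\cap\partial B$ contains a meridian. If every curve of $S\cap\partial B$ were trivial in $S$, then $S$ would lie in $B$ apart from some disks, and would be $\pi_1$--trivial in $M$. So some curve is essential. An innermost such curve on $\partial B$ bounds a disk which meets $S$ only in trivial curves, and so it is a meridian.

For~\eqref{itm:notthick}, apply the claim to a ball of radius less than $2\delta$.

For~\eqref{itm:separated}, let $a$ and $b$ be small meridians on opposite sides. If they are within $2\delta$ of each other, they lie in a ball of radius $10\delta$. A concentric sphere of radius between $13\delta$ and $14\delta$ contains a meridian, which forms a separated pair with $a$ or with $b$.

For~\eqref{itm:class}, let $(a,b)$ and $(a',b')$ be local pairs, and consider the spheres about a point of $a$ with radius between $28\delta$ and $200\delta$. Each of the other three curves meets these spheres for an interval of radii of length less than $28\delta$. So some transverse sphere misses all four curves, and it contains a meridian $c$. In $\Omega(S)$, the vertex $c$ is joined either to both $a$ and $a'$, or to both $b$ and $b'$.
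\end{proof}

\subsection{Thick paths}

\begin{lemma}\label{lem:thick}
Let $f_t\from H\to M$, for $t\in[0,1]$, be a path of smooth embeddings isotopic to the inclusion. Suppose that each $f_t(H)$ has thick components and area at most $A$. Then there is an $n$--chain $\Gamma_0,\dots,\Gamma_m$ in $H$, with $n$ computable from $A$, which satisfies the following.
\begin{enumerate}
\item\label{itm:length} If a prescribed skeleton $\Lambda$ has at most $A$ edges and $f_0(\Lambda)$ has length at most $A$, then $\Lambda$ has complexity at most $n$ relative to $\Gamma_0$.
\item\label{itm:visible} If $H$ is connected and $f_0(H)$ has a separated pair, then the same component of $\Omega(H)$ contains a pair of complexity at most $n$ relative to $\Gamma_0$.
\end{enumerate}
The corresponding statements hold for $f_1$ and $\Gamma_m$.
\end{lemma}

\begin{proof}
Choose a finite $\delta/10$--dense set of points $p_v\in M$, and $\eta>0$ with $(1+\eta)\cosh(\delta/10)<\cosh(\delta/4)$. For a vector $w$ of weights $w_v\in[1,1+\eta]$, let $\mc C(w)$ be the decomposition of $M$ into the cells
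\[ \{x : w_v\cosh d(x,p_v)\le w_u\cosh d(x,p_u)\ \text{for all } u\}. \]
These inequalities are linear in the hyperboloid model, so the cells are convex polyhedra. Their diameters are less than $\delta/2$. Let $\mc C(w,w')$ be the decomposition into intersections of cells of $\mc C(w)$ and $\mc C(w')$.

\smallskip\noindent\emph{Step 1: Averaging.}
Choose $w$ and $w'$ independently and uniformly. The faces of $\mc C(w)$ lie in level sets of the functions
\[ r_{uv}(x)=\log\cosh d(x,p_u)-\log\cosh d(x,p_v), \]
at the values $\log(w_v/w_u)$. These functions are $2$--Lipschitz. Each edge of $\mc C(w,w')$ lies in a fiber of one of the maps $(r_{uv},r_{u'v'})\from M\to\mathbb R^2$, over a random point whose distribution has bounded density. By the area formula, the expected number of points in which $f_t(H)$ meets the edges is bounded in terms of $A$. By Sard's theorem, $f_t(H)$ is almost surely transverse to $\mc C(w,w')$.

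Call $(w,w')$ \emph{good} at time $t$ if $f_t(H)$ is transverse to $\mc C(w,w')$ and meets its edges in at most $L$ points. For a computable $L$, this has probability at least $0.99$. Call $w$ \emph{fine} at time $t$ if $(w,w')$ is good for more than two thirds of the $w'$. This has probability at least $0.97$. Goodness is an open condition on $t$, and by Fatou's lemma so is fineness.

\smallskip\noindent\emph{Step 2: A skeleton of bounded size.}
Fix $t$ and a good pair, and identify $H$ with $f_t(H)$. Let $\mc C$ be $\mc C(w)$, $\mc C(w')$ or $\mc C(w,w')$. Let $\Theta$ be the intersection of a component $S$ of $H$ with the $2$--skeleton of $\mc C$.

By thickness, every loop in $S\setminus\Theta$ is trivial in $S$. So the boundary curves of a regular neighborhood of $\Theta$ bound disks in $S$. The complement of the maximal such disks is connected and carries $\pi_1(S)$. It is therefore a neighborhood of one component of $\Theta$. This component is a skeleton of $S$, and all other components lie in disks. Let $\Gamma(\mc C)$ be the union of these skeleta over the components of $H$. Note that $\Gamma(\mc C(w))$ and $\Gamma(\mc C(w'))$ are subgraphs of $\Gamma(\mc C(w,w'))$.

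We claim that $\Gamma=\Gamma(\mc C)$ has bounded size. It has at most $L$ vertices, and its edges are disjoint arcs in the faces of $\mc C$. After an isotopy preserving the cells, $\Gamma$ is a PL graph with a bounded number of segments. The boundary of each disk of $H\setminus\Gamma$ is a simple closed curve in the boundary of a $3$--cell, namely the cell which contains a collar of the disk. Span these curves by disjoint PL disks in their cells. This gives a closed surface $P\supset\Gamma$ with a bounded number of triangles, and we may assume that $P$ agrees with $H$ near $\Gamma$.

No component of $\Gamma$ lies in a ball, so the exterior of $\Gamma$ is irreducible. In this exterior, $H$ and $P$ are two systems of disks with the same boundary. They are therefore isotopic relative to the boundary, which proves the claim.

\smallskip\noindent\emph{Step 3: The chain.}
Divide $[0,1]$ into intervals, on each of which one vector $w$ is fine. On such an interval, $\Gamma(\mc C(w))$ changes only by isotopy. At a time when we pass from $w$ to $w''$, choose $w'$ so that both $(w,w')$ and $(w'',w')$ are good. By Step 2, the skeleta for $w$, $w'$ and $w''$ form an $n$--chain with $n$ bounded. Concatenating gives the required chain. We are free to use any fine vectors at $t=0$ and $t=1$.

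\smallskip\noindent\emph{Step 4: The ends.}
For~\eqref{itm:length}, the averaging of Step 1, applied to curves, shows that with probability at least $0.99$ the graph $f_0(\Lambda)$ meets the faces of $\mc C(w)$ transversely in a bounded number of points. Start with a fine $w$ which has this property.

For~\eqref{itm:visible}, let $(a,b)$ be a separated pair. Let $K_a$ and $K_b$ be the unions of the closed cells of $\mc C(w)$ which meet $a$ and $b$. These sets are disjoint. The curve $a$ is essential, so it meets $\Gamma_0$. Whenever it enters a disk of $H\setminus\Gamma_0$, it enters the cell whose boundary contains the boundary of that disk. Hence $a$ is homotopic into $\Gamma_0\cap K_a$. Likewise $b$ is homotopic into $\Gamma_0\cap K_b$.

So $\Gamma_0$ has disjoint subgraphs whose regular neighborhoods contain copies of $a$ and $b$. Haken's algorithm finds a lower meridian $a'$ in the first neighborhood and an upper meridian $b'$ in the second. Running it on all the types of pairs $(H,\Gamma_0)$ of bounded size bounds their complexity. The path $a,b,a',b'$ in $\Omega(H)$ shows that $(a',b')$ is in the component of $(a,b)$.
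\end{proof}

\subsection{Families of pinched surfaces}

We need the Simon--Smith min-max theorem with Ketover's genus bound~\cite{Ket}. The multi-parameter statement is~\cite[Theorem 2.1]{CGK}. The version below, which allows point singularities and disconnected surfaces, is in~\cite[Section 2]{CL}.

\begin{theorem}\label{thm:minmax}
Let $X$ be a cube, and let $Z$ be a possibly empty union of its faces. Let $\{H_x\}_{x\in X}$ be a family of closed surfaces in $M$ which bound regions, have total genus at most $h$, and are smoothly embedded outside a uniformly finite set of points. Suppose that they vary continuously in area and in the Hausdorff topology, and smoothly away from those points. Put
\[ \omega=\inf_\psi\ \max_{x\in X}\ \area(\psi_x(H_x)), \]
where $\psi$ ranges over the continuous families of diffeomorphisms which are homotopic to the identity relative to $Z$. If $\omega$ is positive and exceeds the area of every $H_x$ with $x\in Z$, then $\omega=\sum m_j\area(Q_j)$. Here the $Q_j$ are closed connected embedded minimal surfaces, and the $m_j$ are positive integers with
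\[ \sum_{Q_j\ \mathrm{orientable}} m_jg_j+\frac12\sum_{Q_j\ \mathrm{non\text{-}orientable}} m_j(g_j-1)\le h, \]
where $g_j$ is the genus or the number of crosscaps of $Q_j$.
\end{theorem}

A minimal surface $Q$ in a hyperbolic manifold has area at most $-2\pi\chi(Q)$. So, as observed in~\cite{CGK}, in all cases
\begin{equation}\label{eq:area}
\omega\le\max\Big\{4\pi h,\ \max_{x\in Z}\area(H_x)\Big\}.
\end{equation}

Our families follow a construction of Bachman~\cite{Bac}. Let $D\subset N_i$ be a compressing disk for $S_i$. Near $D$, choose cylindrical coordinates $(r,\theta,z)$ in which $S_i=\{r=1\}$ and $D=\{r\le1,\ z=0\}$. Fix a bump function $\beta$ with values in $[0,1]$ which equals $1$ only at $0$. To \emph{pinch} $D$ by the amount $\lambda\in[0,1]$ is to move $S_i$ by $r\mapsto(1-\lambda\beta(z))r$. This is an isotopy for $\lambda<1$, and it collapses $\partial D$ to a point for $\lambda=1$. Disjoint disks can be pinched independently.

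A lower disk $D$ and an upper disk $E$ give families, with parameter $u\in[-1,1]$, which we call \emph{sides}:
\begin{itemize}
\item The \emph{plain side} pinches $D$ by $\max\{0,-u\}$ and $E$ by $\max\{0,u\}$.
\item If $D\cap E=\emptyset$, the \emph{reducing side} pinches $D$ by $\min\{1,2-2u\}$ and $E$ by $\min\{1,2+2u\}$. Both curves are collapsed when $|u|\le1/2$.
\end{itemize}

Any two sides of $S_i$ are the left and right sides of a square of pinchings, with parameters $(t,u)\in[0,1]\times[-1,1]$. To build it, first deform each reducing side to the plain side with the same disks, by interpolating the amounts linearly. Then change the disks one at a time along surgery sequences in $N_i$. A step from a lower disk $D$ to a disjoint lower disk $D'$ pinches them, for $u\le0$, by $|u|\min\{1,2-2t\}$ and $|u|\min\{1,2t\}$. Upper disks are treated in the same way. In this square a lower meridian is collapsed whenever $u=-1$, and an upper meridian whenever $u=1$. Apart from these parameters and the reducing sides, the surfaces are embedded.

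Choose a square for each active component, and leave $F$ unchanged. We obtain maps
\[ f_x\from H\to M,\qquad x=(t,u_1,\dots,u_k)\in X=[0,1]\times[-1,1]^k. \]
We use reducing sides only when $k=1$. We may extend the family in the $t$ direction by an ambient isotopy, and compose it with any continuous family of diffeomorphisms isotopic to the identity. We call the result a \emph{pinched family}. Its images satisfy the hypotheses of Theorem~\ref{thm:minmax}. Diameters of curves in $H$ are measured after applying $f_x$.

\begin{lemma}\label{lem:path}
For every pinched family there is a path in $X$, from the face $t=0$ to the face $t=1$, along which each active component is thick or has small meridians on both sides. The maps along the path are embeddings, except at an endpoint on a reducing side. At such an endpoint both curves of that side are collapsed.
\end{lemma}
\begin{proof}
Let $\mc O_i$, $\mc L_i$ and $\mc U_i$ be the sets of parameters at which $S_i$ is thick, has a small lower meridian, and has a small upper meridian, respectively. They are open. They cover $X$ by Lemma~\ref{lem:small}\eqref{itm:notthick}, since a collapsed meridian is small.

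Let $Z_i^-$ consist of the face $u_i=-1$ and the part $u_i\le-1/2$ of any reducing side, and define $Z_i^+$ symmetrically. Then $Z_i^-\subset\mc L_i$ and $Z_i^+\subset\mc U_i$. So the closed sets
\[ Z_i^-\cup\big(X\setminus(\mc O_i\cup\mc U_i)\big)\quad\text{and}\quad Z_i^+\cup\big(X\setminus(\mc O_i\cup\mc L_i)\big) \]
are disjoint. Choose a continuous function $\rho_i$ on $X$ which equals $-1$ on the first and $1$ on the second. Every point with $|\rho_i|<1$ lies in $\mc O_i\cup(\mc L_i\cap\mc U_i)$ and outside $Z_i^\pm$.

Approximate $(\rho_1,\dots,\rho_k)$ by a smooth map. Take a value near $0$ which is regular for this map and for its restrictions to the faces $t=0$ and $t=1$. Its preimage is a compact $1$--manifold which avoids the faces $u_i=\pm1$. By degree, it meets each of the faces $t=0$ and $t=1$ in an odd number of points. So it contains an arc joining them, and all $|\rho_i|<1$ on this arc.
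\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}}

For a given system we can find PL compressing disks on both sides of each $S_i$, together with PL coordinates near them. The resulting plain sides give maps $p_u\from H\to M$, for $u\in[-1,1]^k$, with a computable Lipschitz constant. Round the corners of $H$ and of the coordinates, at a scale so small that distances, areas and the length of $p_u(\Lambda)$ change by less than $\delta/10$ for all $u$. We call this smooth family the \emph{standard face} of $H$. Its areas, and the lengths of the graphs $p_u(\Lambda)$, are bounded.

\begin{proof}[Proof of~\eqref{itm:wr}]
Take a pinched family which has the standard face at $t=0$ and the reducing side of some weak reducing pair at $t=1$. By~\eqref{eq:area}, with $Z$ the face $t=0$, we may assume that all its areas are bounded. Consider the path given by Lemma~\ref{lem:path}. Its last point is not thick.

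Suppose that its first point is not thick either. Then some $p_u(H)$ has a separated pair, by Lemma~\ref{lem:small}\eqref{itm:separated}. By the Lipschitz bound, the two curves lie in disjoint subcomplexes of a computable subdivision of $H$. Haken's algorithm, applied to all pairs of disjoint subcomplexes, then gives a bounded weak reducing pair.

Otherwise, stop the path just before its first point which is not thick. Having small meridians on both sides is an open condition, so we obtain a thick path which ends at a surface with a separated pair. Lemma~\ref{lem:thick} gives a chain from $\Lambda$ to a skeleton $\Gamma_m$, and a weak reducing pair $e$ which is bounded relative to $\Gamma_m$. By Lemma~\ref{lem:pigeon}, some translate of $e$ under $G(H)$ is bounded relative to $\Lambda$.
\end{proof}

\begin{proof}[Proof of~\eqref{itm:iso}]
Let $p_u$ and $p'_u$ be the standard faces of $H$ and $H'$. We may take $\varphi$ to be a diffeomorphism between the rounded surfaces. Pull back the disks and coordinates of $H'$ by $\varphi$. Use squares of pinchings to pass from the standard face of $H$ to the plain sides of these disks. Then apply an isotopy from the identity to $\varphi$. This gives a pinched family with $f_{(0,u)}=p_u$ and $f_{(1,u)}=p'_u\circ\varphi$.

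By~\eqref{eq:area}, with $Z$ the union of these two faces, we may assume that the areas are bounded independently of $\varphi$. By Lemma~\ref{lem:small}\eqref{itm:separated}, a strongly irreducible component never has small meridians on both sides. So all components are thick along the path of Lemma~\ref{lem:path}. Now apply Lemma~\ref{lem:thick}, using part~\eqref{itm:length} for $\Lambda$ at the start and for $\varphi^{-1}(\Lambda')$ at the end.
\end{proof}

\begin{proof}[Proof of~\eqref{itm:crit}]
Take a pinched family whose two sides are the reducing sides of a pair in $\kappa$ and of a pair outside $\kappa$. By~\eqref{eq:area}, with $Z=\emptyset$, we may assume that all its areas are bounded. Shorten the path of Lemma~\ref{lem:path} slightly at both ends. It then consists of embeddings, and the two chosen pairs are small at its respective endpoints.

Let $\mc B$ be the open subset of the path on which there are small meridians on both sides. By Lemma~\ref{lem:small}, the local pairs at a point of $\mc B$ determine a component of $\Omega(H)$. This component is locally constant on $\mc B$, because a local pair remains local nearby. It is $\kappa$ at the start of the path and is not $\kappa$ at the end. The path is covered by $\mc B$ and the open set of thick points. Hence it has a thick subpath, with endpoints in $\mc B$, which starts in $\kappa$ and ends in another component.

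Lemma~\ref{lem:thick} now gives a chain $\Gamma_0,\dots,\Gamma_m$, a pair $e$ in $\kappa$ which is bounded relative to $\Gamma_0$, and a pair $e_1$ outside $\kappa$ which is bounded relative to $\Gamma_m$. Write $\Gamma_m=s_1\cdots s_m(\Gamma')$ as in Lemma~\ref{lem:pigeon}. If some $s_i$ does not preserve $\kappa$, put $e'=s_i(e)$. If they all do, put $e'=(s_1\cdots s_m)^{-1}(e_1)$. In either case $e'$ lies outside $\kappa$ and is bounded relative to $\Gamma=\Gamma_0$.
\end{proof}

\section{The algorithm (Proof of Theorem~\ref{thm:algorithm})}\label{sec:algorithm}

By Theorem~\ref{thm:bounds}\eqref{itm:wr}, we can decide whether a connected system has a weak reducing pair: we test all pairs of curves up to the computed complexity. We first apply this to the given Heegaard surface $\Sigma$.

\subsection{The strongly irreducible case}

Let $G_0<G(\Sigma)$ consist of the classes represented by homeomorphisms isotopic to the identity of $M$. The mapping class group of $M$ is finite by Mostow rigidity and~\cite{GMT}, so $G_0$ has finite index.

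Let $\varphi\in G_0$, and apply Theorem~\ref{thm:bounds}\eqref{itm:iso} with $H=H'=\Sigma$. Lemma~\ref{lem:pigeon} gives $\varphi^{-1}(\Lambda)=s_1\cdots s_m(\Gamma')$. The element $(s_1\cdots s_m)^{-1}\varphi^{-1}$ carries $\Lambda$ to $\Gamma'$, so it is bounded too. Hence $\varphi$ is a product of elements of $G(\Sigma)$ of bounded complexity and their inverses.

We can list these elements, since membership in $G(\Sigma)$ is tested by checking the images of complete meridian systems. They generate a subgroup $G'$ of finite index in $G(\Sigma)$. Now run three searches in parallel:
\begin{itemize}
\item for a pseudo-Anosov word in the generators, using~\cite{BH};
\item for a multicurve preserved by all the generators;
\item for a finite subgroup containing all the generators.
\end{itemize}
By Theorem~\ref{thm:ivanov} one of them succeeds, and $\Sigma$ is pseudo-Anosov exactly when the first does.

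\subsection{Compressing one meridian}

Suppose now that $\Sigma$ is weakly reducible, and find $\{a,b\}\in\mc P(\Sigma)$ with $a$ lower and $b$ upper. Since $M$ is irreducible, no non-separating curve is both a lower and an upper meridian.

Let $\Sigma_a$ be the result of compressing $\Sigma$ into $V$ along $a$. Its lower side is a handlebody $V_a$, and $b$ is an upper meridian for it. It is not $\pi_1$--trivial in $M$, because $\pi_1(M)$ is a non-cyclic quotient of $\pi_1(V_a)*\mathbb Z$. So $\Sigma_a$ is a connected system.

\begin{lemma}\label{lem:omit}
If $\Sigma_a$ has a weak reducing pair, then some member of $\mc P(\Sigma)$ omits $a$.
\end{lemma}
\begin{proof}
Let $(a_1,b_1)$ be such a pair. As in Lemma~\ref{lem:nonsep}, we may take $a_1$ to be non-separating in $\Sigma_a$. The surface $\Sigma$ splits the upper side of $\Sigma_a$ into $W$ and a compression body $C$. The latter is $\Sigma_a\times I$ with one $1$--handle attached, and its only non-separating meridian is $a$.

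By Theorem~\ref{thm:CG}\eqref{itm:haken}, the curve $b_1$ bounds a disk which meets $W$ in a disk, and meets $C$ in a spanning annulus which misses the $1$--handle. Choose the product structure so that this annulus is $b_1\times I$. Then $a_1\times I$ is disjoint from it, and we may assume that $a_1\times I$ also misses the $1$--handle.

The upper ends of these two annuli form a weak reducing pair $(a_2,b_2)$ of $\Sigma$. The curve $a_2$ is non-separating, and is not isotopic to $a$ because $a_1$ is essential in $\Sigma_a$. Replace $b_2$, if necessary, by a non-separating upper meridian disjoint from $a_2$.
\end{proof}

Next, compress $\Sigma$ into $W$ along disks which miss $a$, for as long as possible, and discard spheres. This can be done with Haken's algorithm. The result $S_2$ bounds the characteristic compression body of $\Sigma\setminus a$ in $W$, so it is unique up to isotopy~\cite[Section 2]{Bon}. Each component of $S_2$ bounds a handlebody in $W$, and so must contain $a$. Hence $S_2$ is connected. The curve $a$ is essential in $S_2$, and every upper meridian of $S_2$ meets $a$.

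Put $S_1=\Sigma_a$. Let $F$ be the surface between $S_1$ and $S_2$ obtained by performing both sets of compressions, and let
\[ H(\Sigma,a)=S_1\cup F\cup S_2. \]
The splitting $\Sigma$ is the amalgamation of $S_1$ and $S_2$ along $F$. So it is determined up to isotopy by $H(\Sigma,a)$; see~\cite[Proposition 3.1]{Lac}.

\begin{lemma}\label{lem:star}
Suppose that $\Sigma_a$ is strongly irreducible. If $S_2$ is a torus, then $\Sigma$ is reducible. Otherwise:
\begin{enumerate}
\item\label{itm:star} $a$ is the only non-separating lower meridian in its component of $\Omega(\Sigma)$;
\item\label{itm:issystem} $H(\Sigma,a)$ is a system of the second kind.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S_2$ is a torus, take a disk in $S_2\setminus a$ which contains the scars of all the compressions. Its boundary is an upper meridian of $\Sigma$. It also bounds a one-holed torus containing $a$, so it is a lower meridian, and $\Sigma$ is reducible.

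Assume that $S_2$ is not a torus. Then no one-holed torus $Y\subset\Sigma$ which contains $a$ can contain an upper meridian. For otherwise $\partial Y$ would be an upper meridian, and starting the compressions with $\partial Y$ would make $S_2$ a torus.

For~\eqref{itm:star}, let $\mc A$ consist of $a$ and the boundaries of the one-holed tori containing $a$. These are the curves disjoint from $a$ which become trivial in $\Sigma_a$. Let $\mc E$ be the set of upper meridians disjoint from $a$. By the previous paragraph, the members of $\mc E$ are essential in $\Sigma_a$, and every neighbor in $\Omega(\Sigma)$ of a member of $\mc A$ lies in $\mc E$.

It remains to show that a lower meridian $a'$ disjoint from some $b'\in\mc E$ lies in $\mc A$. Take a surgery sequence $a=a_0,\dots,a_r=a'$ which misses $b'$, and suppose that $a_j\in\mc A$. The only lower meridians in a one-holed torus containing $a$ are $a$ and the boundary curve. So $a_{j+1}$ is disjoint from $a$. If it were essential in $\Sigma_a$, it would form a weak reducing pair of $\Sigma_a$ with $b'$. Hence $a_{j+1}\in\mc A$, and induction proves~\eqref{itm:star}.

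For~\eqref{itm:issystem}, note that $F$ has no sphere components, since $a$ is essential in $S_2$ and $S_2$ is not a torus. It divides $M$ into manifolds $N_1$ and $N_2$ with Heegaard surfaces $S_1$ and $S_2$. The first is strongly irreducible by hypothesis. The lower compression body of $S_2$ is $F\times I$ with one $1$--handle attached, so each of its meridians is $a$ or bounds a one-holed torus containing $a$. An upper meridian of $S_2$ disjoint from one of these would give an upper meridian disjoint from $a$, and there is none. So $S_2$ is strongly irreducible in $N_2$. By Theorem~\ref{thm:CG}\eqref{itm:incomp}, the surface $F$ is incompressible.
\end{proof}

\subsection{The weakly reducible case}

Decide whether $\Sigma_a$ and $\Sigma_b$ are strongly irreducible. If neither is, then by Lemma~\ref{lem:omit} and its symmetric version, neither $a$ nor $b$ belongs to every member of $\mc P(\Sigma)$. So $\Sigma$ is pseudo-Anosov by Theorem~\ref{thm:weak}.

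Otherwise, exchanging $V$ and $W$ if necessary, we may assume that $\Sigma_a$ is strongly irreducible. Compute $H=H(\Sigma,a)$. If $S_2$ is a torus, then $\Sigma$ is pseudo-Anosov by Lemma~\ref{lem:star} and Corollary~\ref{cor:weak}. If not, then Lemma~\ref{lem:star}\eqref{itm:star}, Theorem~\ref{thm:weak} and Corollary~\ref{cor:weak} show that
\begin{equation}\label{eq:critical}
\Sigma\ \text{is pseudo-Anosov}\iff\Sigma\ \text{is critical}.
\end{equation}
The following proposition therefore finishes the proof of Theorem~\ref{thm:algorithm}.

\begin{proposition}
Suppose that $\Sigma_a$ is strongly irreducible and $S_2$ is not a torus. Then one can decide whether $\Sigma$ is critical.
\end{proposition}
\begin{proof}
Suppose first that $\Sigma$ is critical. Apply Theorem~\ref{thm:bounds}\eqref{itm:crit} to the component of $(a,b)$. By Lemma~\ref{lem:nonsep}, whose proof is effective, we may take the resulting pairs $e$ and $e'$ to lie in $\mc P(\Sigma)$, at the cost of a larger computable bound. These pairs share no curve, and $e$ contains $a$ by Lemma~\ref{lem:star}\eqref{itm:star}.

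So we can compute an integer $n$ with the following property. If $\Sigma$ is critical, then $(\Sigma,a)$ is isotopic to a pair $(K,a_0)$ such that:
\begin{itemize}
\item $K$ is a Heegaard surface with two members of $\mc P(K)$ which share no curve, and $a_0$ is the lower meridian of one of them;
\item $K$ and these curves are subcomplexes of a subdivision of $\mc T$ with at most $n$ simplices;
\item $K_{a_0}$ is strongly irreducible, and the upper component of $H(K,a_0)$ is not a torus.
\end{itemize}
List all combinatorial types of pairs $(K,a_0)$ with these properties; each property is decidable. Every $K$ on the list is pseudo-Anosov by Theorem~\ref{thm:weak}.

For each entry, compute the system $H'=H(K,a_0)$, with its $1$--skeleton $\Lambda'$. Suppose that $(\Sigma,a)$ is isotopic to $(K,a_0)$. Then some homeomorphism $\varphi$ isotopic to the identity carries $H$ to $H'$. By Theorem~\ref{thm:bounds}\eqref{itm:iso} and Lemma~\ref{lem:pigeon}, there is $\gamma\in G(H)$ such that $(\varphi\gamma)^{-1}(\Lambda')$ is bounded relative to $\Lambda$. Thus $\varphi\gamma$ belongs to a computable finite set of isotopy classes of homeomorphisms $H\to H'$, which we take to respect components and orientations.

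We can decide whether a member of this set extends over $M$. Indeed, the complementary regions are compression bodies. For each one, we check that a complete meridian system is sent to meridians, and that the map then induced on the negative boundary is isotopic to the given map on $F$.

If some map extends, for some entry $(K,a_0)$, then uniqueness of amalgamation gives a homeomorphism of $M$ which carries $\Sigma$ to $K$. So $\Sigma$ is pseudo-Anosov, and it is critical by~\eqref{eq:critical}. If no map extends for any entry, then the argument above shows that $\Sigma$ is not critical.
\end{proof}

\begin{remark}
The algorithm also decides whether $G(\Sigma)$ is finite. The group is infinite if $\Sigma$ is weakly reducible. Otherwise we have generators for a subgroup of finite index, and a finite subgroup of $\Mod(\Sigma)$ has order at most $84(g-1)$.
\end{remark}

The area bound~\eqref{eq:area} fails in toroidal manifolds, where a surface can spiral around a torus. This leaves the following.

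\begin{question}
Can the criteria of Theorems~\ref{thm:weak} and~\ref{thm:toroidal} be checked algorithmically in toroidal manifolds? Which strongly irreducible Heegaard surfaces in Seifert manifolds are pseudo-Anosov?
\end{question}

\end{document}
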